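# Connected sum with any knot can leave the width unchanged

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ we construct infinitely many prime knots $K$ such that Gabai's width satisfies $w(K\#J)=w(K)$ if and only if $J$ has bridge number at most $n$. So the failure of width additivity is unbounded. The examples answer three questions of Blair and Tomova.

## 1. Introduction

Let $w$ denote Gabai's width [G] and $b$ the bridge number. For all knots,
$$\max\{w(K),w(J)\}\le w(K\#J)\le w(K)+w(J)-2 .$$
The lower bound is due to Scharlemann and Schultens [SS]. Rieck and Sedgwick [RS] showed that the upper bound is attained for meridionally small knots.

Scharlemann and Thompson [ST] proposed diagrams into which any $n$-bridge knot can be tied without changing the width of the diagram. These are called *type $n$* in [BT1]. Such a diagram is a cycle of $2n$ braid boxes at prescribed heights, joined by bundles of $a_0=1,a_1,\dots,a_{2n-1}$ parallel strands, with the symmetry $a_k=a_{2n-k}$. The best previous results are due to Blair and Tomova.

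* For $n=2$, some of these diagrams are thin [BT2]. This gives knots with $w(K\#J)=w(K)$ for all two-bridge $J$, so additivity can fail by $6$. For these knots, thin position does not minimize the number of maxima.
* For $n\ge3$, none is thin. The width of the diagram exceeds that of the knot by at least $2n^2-2$, so these diagrams give no counterexample to additivity [BT1, Main Result].

Section 4 of [BT1] asks three questions. Can a wrapping number one companion of the unknot in $n$-bridge position be thin? For $n\ge3$, can a diagram $K^n_g$, which is of type $n$ except for the symmetry, be thin? Can a diagram in a larger class $K^n_l$ be thin? I know of no earlier example with $w(K\#J)=w(K)$ and $b(J)\ge3$.

**Theorem 1.** *For every $n\ge2$ there are infinitely many prime knots $K$ with the following properties.*

1. *For every knot $J$, we have $w(K\#J)=w(K)$ if and only if $b(J)\le n$.*
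2. *Every thin position of $K$ has exactly $b(K)+n-1$ maxima.*
3. *$K$ has a thin position that is of type $n$ except for the symmetry $a_k=a_{2n-k}$.*

By (1), every knot $J$ belongs to a pair attaining the Scharlemann–Schultens bound. The defect $w(K)+w(J)-2-w(K\#J)$ then equals $w(J)-2$, which is the largest value possible and is unbounded. By (2), thin position can be arbitrarily far from minimizing the number of maxima. By (3), all three questions have the answer yes for every $n$, and the main result of [BT1] fails without its symmetry hypothesis. The knots are explicit, and we compute their widths exactly.

Besides standard general position, we use three published results.

**(A)** [S] $b(K\#J)=b(K)+b(J)-1$.

**(B)** [SS, Corollary 5.4 and proof of Corollary 6.3; see also DZ, §3] For every Morse embedding of $K\#J$ there is an embedding of $K$ inducing the same height function on the circle.

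**(C)** [JM, Theorem 1.1] Let $m\ge3$ and let $r$ be odd. Consider a $2m$-braid with $r$ rows, the odd rows of the form $\sigma_2^{*}\sigma_4^{*}\cdots\sigma_{2m-2}^{*}$ and the even rows of the form $\sigma_1^{*}\sigma_3^{*}\cdots\sigma_{2m-1}^{*}$. Suppose all exponents have absolute value at least $3$. Then the two disc sets of the bridge sphere of its plat closure are at distance $\lceil (r+1)/(2m-4)\rceil$ in the curve graph.

The shape of our diagrams comes from [ST], and the use of high distance boxes from [BT2]. Section 4 adapts the sweepout arguments of [BS] and [JT] to find, for an arbitrary position of the knot, one distinguished level for each box. Section 5 simplifies these level spheres while recording which intersections with the knot are genuine. Section 6 turns this record into an exact lower bound.

## 2. Functions on a circle

Let $g:S^1\to\mathbb R$ be continuous and piecewise strictly monotone, with finitely many turning points, all at distinct values. Call the other values *regular*, and put
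$$w(g)=\sum_{x\text{ turning}}|g^{-1}(g(x))| .$$
The number of points on a turning level is the average of the numbers just above and just below it. So $w(g)$ equals Gabai's sum over intermediate regular levels.

A *height function* for a knot $K$ is a Morse function $h$ on $S^3$ with two critical points, both off $K$, such that $h|_K$ is Morse with distinct critical values. Then $w(K)=\min_h w(h|_K)$.

**Lemma 2.**

(a) *Suppose a regular level has $\nu$ points and the first $r$ turning points above it are maxima. Then they contribute $r(\nu-r)$ to $w(g)$. The same holds for minima below it.*

(b) *Let $Y_1,Y_2,\dots$ be disjoint subsets of $S^1$, each a union of at most $Q$ arcs or the whole circle. Suppose $Y_k$ contains at least $\nu_k$ points of some regular level. Then $2w(g)\ge\sum_k(\nu_k-Q)_+^2$, where $x_+=\max(x,0)$.*

(c) *Let $Z\subset S^1$ be finite with $|Z|\ge2$, and suppose $g$ is injective on the union of $Z$ and the turning points. Let $\bar g$ agree with $g$ on $Z$ and be strictly monotone on each complementary arc. Then $w(\bar g)\le w(g)$, strictly if $\bar g$ has fewer turning points.*

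*Proof.* (a) The contributions are $\nu-1,\nu-3,\dots,\nu-2r+1$.

(b) The set $Y_k$ contains at least $\nu_k-Q$ components of the complement of its level. Say $r$ lie above the level and $r'$ below. The highest points of the former contribute at least $1+3+\dots+(2r-1)=r^2$. The lowest points of the latter contribute at least $r'^2$. Now use $2(r^2+r'^2)\ge(r+r')^2$.

(c) Start with the union of $Z$ and the turning points. Delete the points outside $Z$ one at a time, interpolating monotonically. Deleting a point that is not currently a turning point changes nothing.

Suppose we delete a maximum $x$ whose higher neighbour in the current set is $y$. First lower $g(x)$ to just above $g(y)$. Passing the value of a maximum does not change the width, and passing the value of a minimum lowers it by $4$. Now delete $x$. Either $y$ takes over as a maximum and the width is unchanged, or $y$ was a minimum and the pair cancels. In the second case three consecutive regular level counts $k,k+2,k$ are replaced by $k$. Minima are symmetric. ∎

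## 3. The knots

### Parameters

Fix $n\ge2$ and put $N=2n$. Order the indices $1,\dots,N$ by
$$N\prec1\prec N-1\prec2\prec\dots\prec n+1\prec n .$$
Put $\kappa=3^{N-1}$ and $\lambda_j=(3\kappa)^{\#\{i\,:\,i\succ j\}}$, so that
$$\sum_{i\succ j}\lambda_i\le\frac{\lambda_j}{2\kappa}.\tag{1}$$
Put $\Lambda=\sum_i\lambda_i$ and $C=2N+4\kappa\Lambda$. Choose an odd integer $s\ge10C\Lambda$, and set
$$a_0=a_N=1,\qquad a_k=3^{k-1}s\quad(1\le k<N),\qquad q_i=\frac{a_{i-1}+a_i}2 .$$
Let $Q=\sum_{k=0}^{N-1}a_k=\sum_{i=1}^Nq_i$. Then $s\le Q\le\kappa s$. Finally, choose an integer $L\ge4NQ^2$ and put $m_i=\lambda_iL$.

### The diagram

Place points $v_1,\dots,v_N$ from left to right in a vertical plane. Choose their heights so that, whenever $j\prec i$, the point $v_i$ is above $v_j$ if $j$ is odd and below $v_j$ if $j$ is even. Then $v_N$ is highest, $v_1$ is lowest, and all even points are above all odd points.

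Join $v_k$ to $v_{k+1}$ by a straight edge for $1\le k<N$. Join $v_N$ to $v_1$ by a monotone edge, numbered $0$, passing to the right of the others. This gives a planar unknot $O$ in $n$-bridge position.

Replace edge $k$ by a *bundle* $E_k$ of $a_k$ parallel strands in the plane. Replace $v_i$ by a small ball $B_i$, called a *box*, so that different boxes occupy disjoint ranges of heights. For even $i$, the box contains the following, from bottom to top:

1. the $2q_i$ incoming strands and, to their right, $m_i-q_i$ planar arcs side by side, each with one minimum;
2. a braid $\eta_i$ on the first $2q_i$ strands;
3. a braid $\theta_i$ on all $2m_i$ strands;
4. $m_i$ maxima joining the strands in adjacent pairs.

For odd $i$, use the same description upside down.

Let $\Sigma_i\subset\operatorname{int}B_i$ be a sphere enclosing items 2–4 and meeting the diagram in $2m_i$ points. The $m_i$ arcs inside it are the *inner bridges*. The $m_i-q_i$ arcs in item 1 are the *outer bridges*. Outside the spheres $\Sigma_i$, the diagram lies in the plane.

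Let $e_i$ be the total number of strands in bundles that pass the height of $B_i$. By Lemma 2(a), the width of the diagram is
$$W=\sum_{i=1}^N\bigl(2m_i^2-q_i^2+e_i(2m_i-q_i)\bigr).\tag{2}$$
It has $\beta=\Lambda L-Q/2$ maxima. Neither number depends on the braids. Put $D=4NW+6$.

### The braids

Consider the crossingless tangle on the $2q_i$ incoming strands defined as follows. It joins the strand of each bundle nearest the bounded side of $O$ to the corresponding strand of the other bundle. It joins the remaining strands of each bundle in adjacent pairs. This tangle is trivial, so we can choose $\eta_i$ to produce it when capped off in adjacent pairs. This choice is used only to compute $b(K)$.

Take $\theta_i$ as in (C), with all exponents in $\{3,6\}$ and at least $2m_iD$ rows. Its plat closure has distance at least $D$. The permutation of $\theta_i$ can be prescribed, since two consecutive rows can realize any adjacent transposition and rows of sixes are pure. So the inner bridges can realize any perfect matching of the $2m_i$ points on $\Sigma_i$.

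Choose an Euler circuit of the multigraph whose vertices are the boxes and whose edges are the bundle strands. It groups the strand ends at $B_i$ into $q_i$ pairs. Choose the matching so that each pair is joined in $B_i$ by an arc through at least $Q$ outer bridges, and every outer bridge is used. This is possible because $m_i-q_i\ge Qq_i$. The diagram is now a knot $K$.

**Theorem 3.** *The knot $K$ is prime. Every height function $h$ satisfies $w(h|_K)\ge W$. If equality holds, then $h|_K$ has exactly $\beta$ maxima.*

### Proof of Theorem 1 from Theorem 3

The diagram is thin, and $W\to\infty$ as $L\to\infty$, so we obtain infinitely many knots. In the notation of [BT1], the boxes $X_{k,1}$ and $X_{k,2}$ are the even and odd boxes among $B_k,B_{N+1-k}$. This gives (3).

Next we use the reimbedding of [ST]. Let $J$ be an oriented knot with $b(J)\le n$, written as a $2n$-plat. The caps of a plat can be permuted and reversed by changing the braid, and so can the cups. Hence $J$ is obtained from $O$ by inserting a *pure* braid at a level between the maxima and minima.

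Insert this braid into a solid torus neighbourhood $V\supset K$ of $O$, between the odd and even boxes. This is a height-preserving reimbedding of $V$ with core $J$. Since $a_0=1$, the knot $K$ meets a meridian disc of $V$ once, so its image is $K\#J$. Thus $K\#J$ has a position of width $W$ with $\beta$ maxima. By (B), $w(K\#J)=w(K)$. Taking $b(J)=n$ and using (A) also gives $b(K)\le\beta-n+1$.

For the reverse inequality, recall that deleting three half twists preserves the number of Fox $3$-colourings. Deleting all the $\theta_i$ gives, by the choice of the $\eta_i$, a trivial link with
$$1+\sum_{k=0}^{N-1}\frac{a_k-1}2+\sum_{i=1}^N(m_i-q_i)=\beta-n+1$$
components. So $K$ has $3^{\beta-n+1}$ colourings. It has at most $3^{b(K)}$, and therefore $b(K)=\beta-n+1$. With Theorem 3, this gives (2).

Finally, suppose $w(K\#J)=w(K)$. By (B), a thin position of $K\#J$ has the same height function as a thin position of $K$, so it has $\beta$ maxima. By (A), $b(K)+b(J)-1\le\beta$, that is, $b(J)\le n$. This completes (1). ∎

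The rest of the paper proves Theorem 3.

## 4. Consequences of high distance

Surfaces are transverse to $K$ unless they have boundary arcs on $K$. Their transverse intersections with $K$ are *punctures*. A disc is *small* if it has at most one puncture. A curve in a sphere is *essential* if it bounds no small disc there. Every mod $2$ two-cycle in $S^3$ meets $K$ evenly, so two small discs with the same boundary have the same number of punctures. We call this *parity*.

Fix a box and drop its index. Take a collar $\Sigma\times[0,1]\subset\operatorname{int}B$ meeting $K$ in vertical arcs. A *product region* is its image under a diffeomorphism of $(S^3,K)$ supported in $\operatorname{int}B$. We write $\Sigma^u$ for the levels, with $\Sigma^0$ innermost, and identify each with $\Sigma$.

Let $M$ be $B$ or $S^3$. Let $\mathcal D^-$ and $\mathcal D^+_M$ be the sets of essential curves bounding discs in $M-K$ on the inner and outer sides of $\Sigma$. Let $d_M$ be their distance in the curve graph of $\Sigma-K$.

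We can shrink a compressing disc towards any of its interior points, dragging the collar along. So a product region can be chosen in which a curve of $\mathcal D^-$ on $\Sigma^0$ lies arbitrarily close to such a point. The same holds for $\mathcal D_M^+$ on $\Sigma^1$, and for several disjoint discs at once. In particular, for a given surface $F$, the hypothesis on $\Sigma^0$ and $\Sigma^1$ in the next lemma can always be arranged.

A surface is in *general position* with respect to a product region if $u$ restricts to a Morse function on the part inside the region, with critical points and punctures at distinct values in $(0,1)$. The other levels are *regular*.

**Lemma 4.** *Let $F\subset M$ be a properly embedded union of spheres and discs with $p$ punctures, in general position with respect to a product region. Suppose each component of $F$ misses some curve of $\mathcal D^-$ on $\Sigma^0$ and some curve of $\mathcal D_M^+$ on $\Sigma^1$. If $d_M>p+5$, then some regular level $\Sigma^u$ meets $F$ in no essential curve of $\Sigma^u$.*

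*Proof.* Suppose not. Choose regular values $0=u_0<\dots<u_r=1$ with at most one critical point or puncture between consecutive ones. Let $\Gamma_k\neq\emptyset$ be the set of classes of essential curves of $\Sigma^{u_k}$ that lie in $F$.

The set $\Gamma_k\cup\Gamma_{k+1}$ has diameter at most $1$. Indeed, at a saddle or a puncture, the affected curves before and after are isotopic to boundary components of a neighbourhood of the singular curve.

Call $k$ *inner* if $d(\Gamma_k,\mathcal D^-)\le1$, and *outer* if $d(\Gamma_k,\mathcal D_M^+)\le1$. Then $0$ is inner and $r$ is outer.

*Claim: if an essential curve of $\Sigma^{u_k}$ bounds a small disc $E\subset F$, then $k$ is inner or outer.*

Passing to a subdisc, assume that the interior of $E$ meets $\Sigma^{u_k}$ only in inessential curves. Remove these by swapping subdiscs of $E$ for innermost small discs of $\Sigma^{u_k}$. By parity $E$ stays small, and it now lies on one side.

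Choose a bridge on that side that misses $E$, and a bridge disc $\Delta$ for it in $M$ meeting $E$ minimally. A circle of $\Delta\cap E$ bounds an unpunctured disc in $E$ by parity, so there are no circles. If there were arcs, one of the outermost subdiscs of $E$ would be unpunctured, and surgery of $\Delta$ along it would reduce the intersection. So $\Delta\cap E=\emptyset$. The frontier of a neighbourhood of $\Delta$ is a compressing disc missing $\partial E$. This proves the claim.

Take the first outer index and the last inner index not exceeding it. If they differ by at most one, then $d_M\le3$. Otherwise let $k_0,\dots,k_1$ be the indices strictly between them. None is inner or outer. Every curve of $\Gamma_{k_0}$ is within $2$ of $\mathcal D^-$, and every curve of $\Gamma_{k_1}$ is within $2$ of $\mathcal D^+_M$.

For $k_0\le k\le k_1$, choose a curve $\gamma_k\subset F\cap\Sigma^{u_k}$ essential in $\Sigma^{u_k}$. By the claim, none bounds a small disc in $F$. So they fall into at most $p$ parallelism classes in $F-K$.

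Suppose $\gamma_k$ and $\gamma_l$ cobound an annulus $A\subset F-K$, and that their classes are not in $\Gamma_{k_0}\cup\Gamma_{k_1}$. Put $R=\Sigma\times[u_{k_0},u_{k_1}]$. The component of $A\cap R$ containing $\gamma_k$ has exactly one other boundary curve $\gamma'$ that is essential in $A$. Its remaining boundary curves lie on $\partial R$ and bound discs in $A$. By the claim and parity, they are null-homotopic in $\partial R-K$.

So $\gamma_k$ and $\gamma'$ are homotopic in $R-K$, and they represent the same vertex of the curve graph. By our assumption, $\gamma'$ cannot lie on $\partial R$. Hence $\gamma'=\gamma_l$.

The path $\gamma_{k_0},\dots,\gamma_{k_1}$ therefore visits at most $p$ vertices outside $\Gamma_{k_0}\cup\Gamma_{k_1}$. Thus $d_M\le2+(p+1)+2$, a contradiction. ∎

**Lemma 5.** *For every box, $d_{S^3}\ge D$.*

*Proof.* The tangle in $B_i$ embeds in the plat closure of $\theta_i$, with $\Sigma_i$ as bridge sphere. So $d_{B_i}\ge D$ by (C).

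Suppose $\partial B_i-K$ has a compressing disc $F\subset B_i-K$. By Lemma 4, parity and disc swaps, we may make $F$ disjoint from a level $\Sigma^u$. Then $F$ separates some point of $K\cap\partial B_i$ from $\Sigma^u$. This is impossible, since a strand of $K\cap B_i$ joins them.

A compressing disc for $\partial B_i-K$ lying outside all the boxes would cut $S^3-\operatorname{int}B_i$ into two pieces, both meeting $K$. This is also impossible, since $(K\cup\bigcup_{j\ne i}B_j)-\operatorname{int}B_i$ is connected.

So $\bigcup_j\partial B_j-K$ is incompressible in $S^3-K$. Innermost disc swaps now move every outer compressing disc for $\Sigma_i$ into $B_i$. Hence $d_{S^3}=d_{B_i}$. ∎

A *core* of a punctured sphere is an unpunctured subsurface obtained by removing the interiors of finitely many disjoint closed small discs. Cores are connected. A finite family of disjoint curves misses some core if and only if all its curves are inessential.

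**Proposition 6.** *Let $h$ be a height function with $w(h|_K)\le W$. After an arbitrarily small perturbation of $h$, there are distinct regular values $t_1,\dots,t_N$, product regions $R_j\subset B_j$, and cores $G_j^-,G_j^+$, one in each component of $\partial R_j$, such that:*

* *$h<t_j$ on $G_j^-$ and $h>t_j$ on $G_j^+$;*
* *none of these cores meets any of the spheres $h^{-1}(t_i)$.*

*Proof.* In each box choose a product region such that $\Sigma^0$ contains two curves of $\mathcal D^-$ with disjoint images under $h$, and $\Sigma^1$ contains two such curves of $\mathcal D^+_{S^3}$. Every level sphere of $h$ misses a curve of each pair.

Perturb $h$ so that each family $h_u=h|_{\Sigma^u}$ is generic [Ce]. Then each level set of each $h_u$ contains at most two critical points, each nondegenerate or of birth–death type, and at most two punctures. Define
$$h_-(u)=\sup_G\min_Gh_u,\qquad h_+(u)=\inf_G\max_Gh_u,$$
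where $G$ ranges over all cores. These numbers depend continuously on $h_u$ in the uniform norm.

Call $t$ *regular for $h_u$* if it is neither a critical value nor the value at a puncture. Since cores are connected, for such $t$,
$$h_u^{-1}(t)\text{ contains an essential curve}\iff h_-(u)\le t\le h_+(u).\tag{3}$$
We prove three facts about the intervals $H(u)=[h_-(u),h_+(u)]$.

*(i) $h_-(u)<h_+(u)$.* The Reeb graph of $h_u$ is a tree of valence at most $4$, and at most two of the $2m$ punctures map to any one point. Choose a point $z$ such that each complementary component receives at most $m$ punctures. One component receives at least $(2m-2)/4>1$. Its points near $z$ represent essential level curves. Now apply (3).

*(ii) Every neighbourhood of $H(u)$ contains the image of a core.* Choose regular values $t'<h_-(u)$ and $t''>h_+(u)$ close to $H(u)$. By (3), their two level sets together miss a core. By (i), this core lies neither below $t'$ nor above $t''$.

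*(iii) Some $2N$ of the intervals $H(u)$ are pairwise disjoint.* Suppose not. For a finite family of closed intervals, the least number of points meeting them all equals the largest number of disjoint members (Gallai's observation). By compactness, fewer than $2N$ points meet all the $H(u)$.

By (i) and continuity, the lengths of the $H(u)$ are bounded below. Replace each of these points by two nearby regular values of $h$ and $h|_K$, one on each side. We obtain a set $T$, with $|T|<4N$, that meets the interior of every $H(u)$.

This property persists under a further small perturbation of $h$, which puts $F=h^{-1}(T)$ in general position. The surface $F$ has at most $4NW$ punctures. By (3), it meets every regular $\Sigma^u$ in an essential curve. This contradicts Lemmas 4 and 5, and proves (iii).

For each box $B_j$, take $2N$ disjoint intervals, and choose a regular value $t_j$ with $N$ of them below it and $N$ above it. Make the $t_j$ distinct. Some interval below $t_j$, and some interval above it, contains none of the other $N-1$ values $t_i$. Apply (ii) to these two intervals, and let $R_j$ be the region between the corresponding levels. ∎

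## 5. Simplifying spheres

### Faces

Let $R_j\subset B_j$ be any product regions, and put $P=\bigcup_j\partial R_j$. After a diffeomorphism of $(S^3,K)$, we may picture $R_j$ as a thin collar of $\Sigma_j$.

The surface $P$ cuts $K$ into *segments*. These are the inner and outer bridges, the vertical segments in the $R_j$, and the *connectors*, one for each bundle strand. From now on we regard $E_k$ as the union of its connectors.

We use the following discs, called *faces*:

* a bridge disc for each bridge;
* rectangles between consecutive vertical segments of each $R_j$;
* rectangles between adjacent connectors of each bundle;
* the polygon in the plane of the diagram on the bounded side of $O$.

Each face has interior disjoint from $K\cup P$, and its boundary alternates between segments and arcs in $P$. The segments on the polygon are one connector from each bundle and possibly some outer bridges.

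Let $F$ be a surface disjoint from $P$ and transverse to the faces. An arc of intersection with a face is *returning* if both its ends lie on one segment.

**Lemma 7.** *Let $F$ be a sphere that misses $P$, meets $K$, and has no returning arcs. Then:*

* *$F$ misses all bridges;*
* *$F$ meets all vertical segments of a given $R_j$ equally often;*
* *$F$ meets all connectors of a given bundle equally often;*
* *if $F$ meets $E_0$, it meets another bundle.*

*In particular, $F$ has at least $s$ punctures.*

*Proof.* Every arc in a bridge disc would be returning. Every arc in a rectangle joins its two segments. An arc in the polygon that starts on $E_0$ ends on another bundle. The last assertion follows because $2m_j\ge s$, and $a_k\ge s$ for $1\le k<N$. ∎

**Proof that $K$ is prime.** Suppose a sphere $F$ cuts $K$ into two knotted arcs. By Lemmas 4 and 5, each box has a level that meets $F$ only in inessential curves. Take the $R_j$ to be thin collars of these levels.

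Surgery along a small disc turns $F$ into two spheres, at least one of which again cuts $K$ into two knotted arcs. So we may make $F$ disjoint from $P$. Since $2<s$, Lemma 7 gives a returning arc in some face. After we surger away the circles in that face, this arc cuts off a disc showing that one of the two arcs of $K$ is unknotted. This is a contradiction. ∎

### Marked systems

For the rest of the paper, fix $h$ with $w(h|_K)\le W$ and the data of Proposition 6. The perturbation there changes neither the width nor the number of maxima. Moving the $t_j$ slightly, assume that the spheres $h^{-1}(t_j)$ are transverse to $P$ and miss $P\cap K$.

Surgery along a once-punctured disc creates punctures that need not correspond to points of the original level sphere. The next definition keeps track of them.

Orient $K$. Let $\mathcal F$ be a finite union of disjoint cooriented spheres, each labelled by an element of $\{1,\dots,N\}$. Each puncture then has a label and a sign. A *marking* of $\mathcal F$ is a finite family of closed arcs of $K$, called *tubes*, satisfying (M1)–(M3) below. Endpoints of tubes are called *virtual* punctures. All other punctures are *real*.

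**(M1)** The ends of each tube are punctures with the same label and opposite signs. Distinct tubes have no common endpoint, and are disjoint or nested. No tube contains a real puncture.

**(M2)** The graph with a vertex for each sphere and an edge for each tube is a forest. In particular, it has no loops or multiple edges.

**(M3)** There is an orientation-preserving homeomorphism $\phi$ of $K$ such that $g=h\circ\phi$ equals $t_j$ at each real puncture with label $j$, and increases there in the direction of the coorientation.

A *bigon* is a disc whose boundary consists of an arc of $K$ and an arc of $\mathcal F$, and which otherwise misses $K\cup\mathcal F$.

**Lemma 8.** *The existence of a marking is preserved by:*

(a) *surgery along a small disc that meets $\mathcal F$ exactly in its boundary;*

(b) *isotopy across a bigon, removing two punctures.*

*Proof.* (a) The two new spheres inherit the label and coorientation. If the disc is unpunctured, keep the same tubes. A vertex of the forest is split in two. If the disc is punctured, two adjacent punctures of opposite signs appear, and we join them by a short new tube. A vertex is split in two and the halves are joined by an edge. In both cases (M1)–(M3) persist.

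(b) Let $\alpha\subset K$ be the side of the bigon, with ends $x,y$. These are consecutive punctures on the same sphere, so they have opposite signs. By (M2), they are not the two ends of one tube. If both are real, keep the marking.

Suppose $y$ is real and $x$ is joined to $x'$ by a tube $\tau$. Then $\tau$ leaves $x$ away from $\alpha$. No other tube contains $\tau$, since it would contain $y$. Hence no other tube contains $x'$. Delete $\tau$ and declare $x'$ real. It has the same label and sign as $y$, and $\tau\cup\alpha$ contains no other real puncture. So (M3) holds after a reparametrization supported near $\tau\cup\alpha$.

Suppose $x$ and $y$ are joined to $x'$ and $y'$ by tubes $\tau_x$ and $\tau_y$. If these are disjoint, replace them by $\tau_x\cup\alpha\cup\tau_y$. Any other tube containing one of them contains this whole arc.

If they are nested, say $\tau_y\subset\tau_x$, then the order along $\tau_x$ is $x,y,y',x'$. Replace both tubes by the subarc from $y'$ to $x'$. No tube is nested strictly between $\tau_y$ and $\tau_x$, because $x$ and $y$ are consecutive.

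In either case (M1) holds and the real punctures are unchanged. In the forest, a path of two edges is replaced by one edge joining its ends. The result is still a forest. ∎

Call $\mathcal F$ *adapted* if it misses $P$ and, for each $j$, some sphere with label $j$ lies in $R_j$ and separates the two components of $\partial R_j$.

**Proposition 9.** *There is an adapted marked system in which every sphere meets $K$ and has no returning arcs.*

*Proof.* Start with the spheres $h^{-1}(t_j)$, labelled $j$ and cooriented upwards, with no tubes. They miss the cores $G_i^\pm$. So each curve of intersection with $P$ bounds a small disc in $P$ that misses the cores. Remove all these curves by surgery along innermost such discs. By Lemma 8, the result has a marking.

A path from $G_j^-$ to $G_j^+$ initially meets the spheres with label $j$ an odd number of times. Each surgery changes the surface, mod $2$, by the boundary of a ball missing the cores, so this remains true. Taking the path inside $R_j$ shows that the resulting system is adapted.

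Now take an adapted marked system with the fewest punctures, transverse to the faces, and discard its unpunctured spheres. Suppose a face contains a returning arc. Surger away the circles in that face. An outermost returning arc then cuts off a bigon, and we can remove two punctures.

These moves take place away from $P$. When a sphere separating the ends of $R_j$ is surgered, one of the resulting spheres still separates them. So the new system is adapted, and it is marked by Lemma 8. This contradicts minimality. ∎

## 6. The lower bound

Fix $\mathcal F$ as in Proposition 9 and $g$ as in (M3). Then $w(g)=w(h|_K)\le W$. Let $\mathcal F_j$ be the union of the spheres with label $j$, and let $c$ be the largest number of spheres in any $\mathcal F_j$. By (M2), each $\mathcal F_j$ has fewer than $2c$ virtual punctures.

Removing the interiors of the connectors from $K$ leaves $Q$ arcs, which we call *runs*. Let $K_i$ be the union of the $q_i$ runs in $B_i$.

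### Step 1. There are few spheres

**Lemma 10.** *We have $c\le C$. Each $R_j$ contains exactly one sphere $F_j$ of $\mathcal F$. It has label $j$ and meets each vertical segment once.*

*Proof.* Fix $k$. Let $I$ be the set of indices $i$ such that $\mathcal F_k$ has a sphere in $R_i$, so that $k\in I$. Put $m_I=\sum_{i\in I}m_i$, and write the number of real punctures of $\mathcal F_k$ as $2m_I+y$.

All these punctures lie in $Y=K-\bigcup_{i\notin I}K_i$. Each $K_i$ contains at least $2m_i-2c$ real punctures with label $i$. Applying Lemma 2(b) to $Y$ and the sets $K_i$ with $i\notin I$ gives
$$2W\ge(2m_I+y-Q)_+^2+\sum_{i\notin I}(2m_i-2c-Q)_+^2 .$$
By (2), $2W\le4\sum m_i^2+4Q\Lambda L$. Using $(x+z)_+^2\ge x^2+2xz$ for $x\ge0$, we obtain
$$\Bigl(m_I^2-\sum_{i\in I}m_i^2\Bigr)+m_Iy\le2(Q+c)\Lambda L .\tag{4}$$
Since $m_I\ge L$, it follows that $y\le2\Lambda(Q+c)$.

First choose $k$ so that $\mathcal F_k$ has $c$ spheres. By Lemma 7, a sphere in $R_i$ has at least $2m_i$ punctures, and every sphere has at least $s$. So $y\ge(c-N)s-2c$. Hence
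$$c\,(s-2-2\Lambda)\le Ns+2\Lambda Q\le(N+2\kappa\Lambda)s .$$
As $s-2-2\Lambda\ge s/2$, this gives $c\le C$.

Now let $k$ be arbitrary, so that $y\ge-2C$. If $|I|\ge2$, the first term of (4) is at least $2L^2$, and (4) gives $L\le\Lambda(Q+2C)$. If $I=\{k\}$ and $\mathcal F_k$ meets the vertical segments of $R_k$ at least twice each, then $y\ge2L-2C$. This again gives $L\le\Lambda(Q+2C)$. Both cases are impossible, because $\Lambda(Q+2C)\le2Q^2<L$. ∎

All spheres other than the $F_j$ therefore meet $K$ only in connectors. Let $d_j\le2C$ be the number of virtual punctures on $F_j$. A run in $B_j$ contains at least $Q$ outer bridges, and so at least $2Q>2C$ punctures of $F_j$. Hence
$$\text{every run contains a real puncture.}\tag{5}$$

### Step 2. Counting near each level

Choose $\delta>0$ so that the intervals $(t_j-\delta,t_j+\delta)$ are disjoint. Near each real puncture with label $j$, choose two generic points of $K$, one on each side, with values in this interval. Apply Lemma 2(c) to these points, keeping $g$ unchanged on the short arc between each pair. We get $\bar g$ with $w(\bar g)\le w(g)$.

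Every turning point of $\bar g$ with value in $(t_j,t_j+\delta)$ is a maximum. Every one with value in $(t_j-\delta,t_j)$ is a minimum.

Extend a bridge of $B_j$ through $R_j$ until its ends lie on $F_j$. It contains no other puncture. If both ends are real, then by (M3) it contains a turning point of $\bar g$ within $\delta$ of the level $t_j$. The inner bridges give turning points of one kind, and the outer bridges give the other kind. There are at least $m_j-d_j$ of the former and $m_j-q_j-d_j$ of the latter.

Write $|\bar g^{-1}(t_j)|=2m_j+x_j$. Lemma 2(a) gives
$$w(\bar g)\ge\sum_j\Bigl(2m_j^2-d_j^2-(q_j+d_j)^2+x_j(2m_j-q_j-2d_j)\Bigr).\tag{6}$$

To estimate $x_j$, we assign a sign $\varepsilon_j(i)$ to each box $B_i$. For $i\ne j$, it is the sign of $t_i-t_j$. We put $\varepsilon_j(j)=+1$ if $F_j$ is cooriented towards $\partial B_j$, and $\varepsilon_j(j)=-1$ otherwise.

A bundle is *$j$-cut* if $\varepsilon_j$ differs at its two ends. It is *$j$-active* if it is $j$-cut or meets $\mathcal F_j$. Let $A_j$ be the total number of strands in $j$-active bundles.

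Remove from $K$ the real punctures of $F_1\cup\dots\cup F_N$. For a connector $\alpha$, let $\hat\alpha$ be the remaining component that contains it. By (5), these open arcs are pairwise disjoint, and the ends of $\hat\alpha$ lie on the spheres $F_i$ of the two boxes joined by $\alpha$.

Suppose $\alpha$ belongs to a $j$-active bundle and $\hat\alpha$ contains no virtual puncture with label $j$. We claim that $\bar g$ takes the value $t_j$ on $\hat\alpha$. This is clear if $\hat\alpha$ meets $\mathcal F_j$. Otherwise the bundle is $j$-cut, by Lemma 7. Near an end of $\hat\alpha$ on $F_i$, the function $\bar g-t_j$ has sign $\varepsilon_j(i)$. For $i=j$, this holds because $\hat\alpha$ misses $F_j$ and so lies outside it. The claim follows from the intermediate value theorem.

At most $2C$ of the arcs $\hat\alpha$ contain a virtual puncture with label $j$. Counting also the $2m_j-d_j$ real punctures of $F_j$, we get
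$$x_j\ge A_j-4C .$$
The $j$th term of (6) is increasing in $x_j$, and each of $d_j$, $q_j$ and $|A_j-4C|$ is at most $Q$. So that term is at least $2m_j^2+2m_j(A_j-4C)-8Q^2$. On the other hand, $w(\bar g)\le W\le\sum_j(2m_j^2+2m_je_j)$. Comparing these and dividing by $2L$ gives
$$\sum_j\lambda_j(A_j-e_j)\le4C\Lambda+\frac{4NQ^2}{L}\le4C\Lambda+1<\frac s2 .\tag{7}$$

### Step 3. The order of the boxes is forced

Reversing all heights and coorientations if necessary, assume $\varepsilon_N(N)=-1$. The signs that describe the original diagram are
$$\varepsilon_j^0(i)=\begin{cases}(-1)^i&\text{if }i\prec j,\\(-1)^{j+1}&\text{if }i\succeq j.\end{cases}$$
The bundles across which $\varepsilon^0_j$ changes are exactly those passing the height of $B_j$ in the diagram. They have $e_j$ strands in total, and none is incident to $B_j$.

Call $j$ *standard* if $\varepsilon_j=\varepsilon_j^0$ and every $j$-active bundle is $j$-cut. In that case $A_j=e_j$.

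**Lemma 11.** *If every $i\prec j$ is standard, then either $j$ is standard or $A_j\ge e_j+s$.*

*Proof.* For $i\prec j$ we have $\varepsilon_j(i)=-\varepsilon_i(j)=\varepsilon_j^0(i)$.

Suppose first that $j$ is $N$ or $1$, so that $e_j=0$. If $E_0$ is $j$-active, then so is another bundle. This follows from Lemma 7 and the fact that the number of $j$-cut bundles is even. So either $A_j\ge s$ or no bundle is $j$-active. In the latter case $\varepsilon_j$ is constant. It agrees with $\varepsilon_j^0$ at $N$, so $j$ is standard.

For the other $j$, the bundles with both ends preceding $j$ include $E_0$. They are all cut by both $\varepsilon_j$ and $\varepsilon_j^0$, since adjacent indices have opposite parity. So they contribute equally to $A_j$ and $e_j$. The remaining bundles form a path, and $\varepsilon_j=\varepsilon_j^0$ at both ends of this path. There are two cases, with $2\le k\le n$.

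*Case $j=k$.* The path is $E_{k-1},\dots,E_{N-k}$, and $\varepsilon_j^0$ is constant along it. If one of these bundles is $j$-active, then $A_j\ge e_j+s$. Otherwise $j$ is standard.

*Case $j=N+1-k$.* The path is $E_{k-1},\dots,E_{N+1-k}$, and $\varepsilon_j^0$ changes along it only across $E_{k-1}$. The signs at the two ends differ, so some bundle in the path is $j$-cut. Every bundle in the path other than $E_{k-1}$ has at least $a_{k-1}+s$ strands. If one of those is $j$-active, then $A_j\ge e_j+s$. Otherwise $E_{k-1}$ is the only $j$-active bundle in the path, it is $j$-cut, and $j$ is standard. ∎

Suppose some index is not standard, and let $j$ be the first in the order $\prec$. Lemma 11, inequality (1) and $e_i\le Q\le\kappa s$ give
$$\sum_i\lambda_i(A_i-e_i)\ge\lambda_js-Q\sum_{i\succ j}\lambda_i\ge\frac{\lambda_js}2\ge\frac s2 .$$
This contradicts (7). So every index is standard.

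### Step 4. The exact bound

We claim that $d_j=0$ for all $j$. Suppose a tube has an end on $F_j$. By (M2), its other end lies on a different sphere of $\mathcal F_j$, and hence on a connector. By (M1) and (5), the tube contains no whole run. So this connector belongs to a bundle incident to $B_j$. That bundle is $j$-active, which is impossible because $j$ is standard.

Thus all $2m_j$ punctures of $F_j$ are real. Each of the $e_j$ connectors $\alpha$ in the $j$-cut bundles joins two boxes other than $B_j$, whose values $t_i$ lie on opposite sides of $t_j$. So each corresponding arc $\hat\alpha$ contains a further point of $\bar g^{-1}(t_j)$, whether or not it has virtual punctures. Hence $x_j\ge e_j$, and (6) yields
$$w(h|_K)=w(g)\ge w(\bar g)\ge\sum_j\bigl(2m_j^2-q_j^2+e_j(2m_j-q_j)\bigr)=W .$$

We assumed $w(h|_K)\le W$, so equality holds throughout. Every turning point contributes positively to the width, so $\bar g$ has only the $\sum_j(2m_j-q_j)=2\beta$ turning points counted in (6). By Lemma 2(c), $g$ has the same number. Therefore $h|_K$ has exactly $\beta$ maxima. This completes the proof of Theorem 3, and hence of Theorem 1. ∎
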